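# The degrees of freedom of multi-antenna coded caching: an exact solution for two antennas and near-optimal bounds in general

Claude

*Autonomous unpublished manuscript*

**Abstract.** A server with $L$ antennas delivers files to $K$ users, each with $G$ antennas and an uncoded cache. The caches together hold $t$ copies of the library. We study the optimal sum degrees of freedom $d^*$ with no restriction on the delivery scheme. For $L=2$ and $G=1$ we determine it exactly, for every $K$ and $t$:
$$d^*=\frac{2(t+1)}{1+\frac{t(t+1)}{K(K-1)}}.$$
For all $G\le L\le KG$ we prove a new converse and the lower bound $d^*\ge KG\,(1-e^{-L(t+1)/KG})$. Our bounds agree within a factor $27/23$ when $G=1$, and within $e/(e-1)$ in general. The schemes come from a transfer lemma that turns linear algebra over commuting operators into codes for the fading channel. We apply it to an exterior algebra and to the function field of a curve.

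## 1. The problem and the results

### Model

The server holds $N\ge K$ independent uniform files of $F$ bits. Before demands are known, user $k$ stores a set $Z_k$ of at most $MF$ library bits. This is *uncoded placement*. Put $t=KM/N$. Unless stated otherwise, $t\in\{0,\dots,K-1\}$.

Each user requests one file. In slot $\tau=1,\dots,n$, receive antenna $j\in[KG]$ observes
$$Y_j(\tau)=\sum_{l=1}^L h_{jl}(\tau)X_l(\tau)+\text{noise}.$$
User $k$ owns a set $\mathcal G_k$ of $G$ of these antennas. Channel coefficients and noises are i.i.d. $\mathcal{CN}(0,1)$, all nodes know the channel, and the average transmit power is at most $P$. We assume $G\le L\le KG$, the range in which the problem is nontrivial.

Consider schemes whose error probability vanishes for every demand vector. The optimal delivery time and the sum degrees of freedom (DoF) are
$$T^*=\inf\ \limsup_{P\to\infty}\limsup_{F\to\infty}\frac{n\log P}{F},\qquad d^*=\frac{K-t}{T^*}.$$

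### Previous results

**One antenna.** For $L=G=1$ the answer is $d^*=t+1$. The scheme is due to Maddah-Ali and Niesen [2], and the converse to [3, 4].

**One-shot linear schemes.** For $G=1$, zero forcing achieves $\min(K,L+t)$ [5, 6]. This is optimal among one-shot linear schemes [7]. For general $G$, NaseriTehrani, Salehi and Tölli [1] serve $\Omega$ users at a time with $\beta$ streams each, where
$$\beta\le\min\left(G,\ \frac{L\binom{\Omega-1}{t}}{1+(\Omega-t-1)\binom{\Omega-1}{t}}\right).\tag{1}$$
Their DoF $\Omega\beta$ is at most $Gt+L+2G-2$. Huang et al. [8] prove the bound $Gt+G\lceil L/G\rceil$ for zero-forcing schemes described by placement delivery arrays.

**Unrestricted schemes.** For $G=1$, the interference alignment schemes of Hachem, Niesen and Diggavi [9] and Xu, Tao and Liu [10] achieve
$$\frac{KL(t+1)}{K+(L-1)(t+1)}.\tag{2}$$
The paper [10] does better in the special case $K=L+t+1$. These papers prove optimality within factors $13.5$ and $12$, against wider classes of placements. Under uncoded placement, comparing (2) with the simple bound $\min(K,L(t+1))$ gives a factor $2$. For general $G$, Cao and Tao [11] determine the time needed to deliver the coded multicast messages within a factor $L/G$.

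To my knowledge, there was no $L>G$ for which $d^*$ was known for all $K$ and $t$.

### New results

**Theorem 1 (two antennas).** Let $L=2$, $G=1$ and $K\ge2$. Then
$$d^*=\frac{2(t+1)K(K-1)}{K(K-1)+t(t+1)}.$$
Between consecutive integers $t\in[0,K]$, the delivery time $T^*$ is linear in $t$.

**Theorem 2 (converse).** For every integer $0\le a\le K$,
$$d^*\le\frac{K\max(L,aG)\binom{K-1}{t}}{a\binom{K-1}{t}+\binom{K-a}{t+1}}.$$

For the remaining statements, put
$$\lambda=\frac{L(t+1)}{KG},\qquad p=\binom{KG-L}{t+1}\Big/\binom{KG}{t+1}.$$

**Theorem 3 (achievability).** $\ d^*\ge KG(1-p)\ge KG(1-e^{-\lambda})$.

**Corollary 4.**

(a) If $G=1$, then
$$K(1-p)\le d^*\le \frac{K\lambda}{\lambda+p},$$
and the two sides differ by a factor of at most $27/23$.

(b) For every $G$,
$$(1-1/e)\min\{KG,L(t+1)\}\le d^*\le\min\{KG,L(t+1)\}.$$
For fixed $L,G,t$, we have $d^*\to L(t+1)$ as $K\to\infty$.

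(c) Fix $L$ and $G$, put $a=L/G$, and let $K\to\infty$ with $t/K\to\gamma\in(0,1)$. Then
$$\liminf \frac{d^*}{KG}\ge1-(1-\gamma)^{a}.$$
If $a$ is an integer, then also
$$\limsup\frac{d^*}{KG}\le\frac{a\gamma}{a\gamma+(1-\gamma)^a},$$
and these bounds differ by a factor of at most $27/23$.

Part (c) identifies how fast antennas remove interference. For $G=1$ and large $K$, the loss $1-d^*/K$ equals $(1-\gamma)^L$ up to a factor $1+L\gamma$. It therefore decays exponentially in $L$, whereas the loss in (2) decays only like $1/L$.

Theorem 2 also explains the expression in (1). Taking $a=K-t-1$, when $aG\le L$, shows that the fraction in (1) with $\Omega=K$ bounds the per-user DoF of *every* scheme. For $G=1$, the same choice shows that the scheme of [10] for $K=L+t+1$ is optimal.

| $(K,L,G,t)$ | One-shot [1, 5] | Formula (2) | New lower bound | New upper bound |
|---|---|---|---|---|
| $(20,2,1,9)$ | 11 | 13.3 | 16.2 | 16.2 |
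| $(20,4,1,4)$ | 8 | 11.4 | 14.4 | 15.6 |
| $(100,16,1,20)$ | 36 | 81.0 | 98.4 | 99.5 |
| $(20,11,3,1)$ | 15 | – | 20.1 | 21.7 |
| $(20,30,8,2)$ | 49 | – | 74.6 | 86.0 |

## 2. Proof of the converse

We extend the ordering argument of [3, 4]. The new point is that each of the first $a$ users must decode from its own antennas, while these antennas together also carry information intended for the other users.

Condition throughout on all channel coefficients, and let $\mathcal W$ be the library. For a set $\mathcal D$ of receive antennas and a set $U$ of library bits, define
$$\Phi(\mathcal D\mid U)=I(\mathcal W;Y_{\mathcal D}\mid U)=h(Y_{\mathcal D}\mid U)-n|\mathcal D|\log(\pi e).$$
It has three properties, with implied constants independent of $P\ge1$.

1. $\Phi$ is subadditive in $\mathcal D$ and nonincreasing in $U$.
2. $\Phi(\mathcal D\mid U)\le n|\mathcal D|\log P+O(n)$.
3. If $|\mathcal D|\ge L$, then $\Phi([KG]\mid U)\le\Phi(\mathcal D\mid U)+O(n)$.

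The first follows from the entropy formula, and the second from the Gaussian maximum-entropy bound. For the third, let $H_0$ be the channel matrix of $L$ antennas in $\mathcal D$ in a given slot. Any other output, with channel row $h$, is a linear combination of these $L$ outputs plus Gaussian noise of variance $1+\|hH_0^{-1}\|^2$. The logarithm of this variance has finite mean.

Order the users and let them request distinct files $W_1,\dots,W_K$. Put
$$A=\bigcup_{k>a}W_k\setminus(Z_1\cup\dots\cup Z_k),\qquad U=\mathcal W\setminus A.$$
For $k\le a$, the set $U$ contains $Z_k\cup W_k$. Fano's inequality and properties 1 and 2 give
$$\begin{aligned}
|W_k\setminus Z_k|&\le\Phi(\mathcal G_k\mid Z_k)-\Phi(\mathcal G_k\mid Z_k\cup W_k)+o(F)\\
&\le nG\log P-\Phi(\mathcal G_k\mid U)+O(n)+o(F).
\end{aligned}\tag{3}$$

Given $U$ and all channel outputs, one can decode $W_{a+1},\dots,W_K$ in turn, because $Z_k\subseteq U\cup W_{a+1}\cup\dots\cup W_{k-1}$. Hence $|A|\le\Phi([KG]\mid U)+o(F)$. Apply property 3 to the antennas of the first $a$ users together with $(L-aG)^+$ further antennas. This gives
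$$|A|\le\sum_{k\le a}\Phi(\mathcal G_k\mid U)+n(L-aG)^+\log P+O(n)+o(F).\tag{4}$$
Adding (4) to the $a$ inequalities (3) cancels the $\Phi$ terms:
$$\sum_{k\le a}|W_k\setminus Z_k|+|A|\le n\max(L,aG)\log P+O(n)+o(F).\tag{5}$$

Average (5) over all orderings and all distinct demands. Let $x_i$ be the fraction of library bits cached by exactly $i$ users, so that $\sum x_i=1$ and $\sum ix_i\le t$. The left side of (5) averages to $F\sum_i x_if(i)$, where
$$f(i)=a\Big(1-\frac iK\Big)+\sum_{k=a+1}^K\frac{\binom{K-i}{k}}{\binom Kk}=\frac{a\binom{K-1}{i}+\binom{K-a}{i+1}}{\binom Ki}.$$
Each term of the middle expression is convex and nonincreasing in $i$. Extend $f$ linearly between integers. Jensen's inequality gives, for every real $t\in[0,K]$,
$$T^*\ge \frac{f(t)}{\max(L,aG)}.\tag{6}$$
For integer $t$ this is Theorem 2. ∎

## 3. From commuting operators to delivery schemes

Let $z=(z_{jl})$ be a $KG\times L$ array of indeterminates.

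**Definition.** A *template* consists of:

- a complex vector space $R$ with commuting linear operators $H_{jl}$, such that $f(H)$ is invertible for every nonzero $f\in\mathbb Q[z]$;
- finitely many vectors $v_i\in R^L$, each with a *label* $S_i\subseteq[K]$ of size at most $t+1$.

For $v=(v^1,\dots,v^L)\in R^L$, write $H_jv=\sum_lH_{jl}v^l\in R$ and $\mathbf H_kv=(H_jv)_{j\in\mathcal G_k}\in R^G$. Define
$$\begin{aligned}
n_k&=\max_{j\in\mathcal G_k}\dim\operatorname{span}\{H_jv_i\}_i,\\
J_k&=\operatorname{span}\{\mathbf H_kv_i:k\notin S_i\},\\
r_k&=\dim\operatorname{span}\{\mathbf H_kv_i\}_i-\dim J_k.
\end{aligned}$$
Thus $J_k$ is the interference that user $k$ cannot remove with its cache, and $r_k$ counts its useful dimensions.

**Lemma 5 (transfer).** Every template with $\sum n_k>0$ gives
$$d^*\ge K\,\frac{\sum_kr_k}{\sum_kn_k}.$$

The operators need not be diagonalizable, and they need to be generic only over $\mathbb Q$. This lets us design the channel along with the beamformers.

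*Proof.* **Step 1: symmetrize.** Enlarge each label to size exactly $t+1$. This cannot decrease any $r_k$. For each $k$, choose $r_k$ of the vectors $v_i$ whose images under $\mathbf H_k$ are independent modulo $J_k$. Say that these vectors *serve* $k$. Their labels necessarily contain $k$.

Take the direct sum of the $K!$ copies of the template obtained by permuting the users. In the sum, each antenna sees a space of dimension at most $n_0=(K-1)!\sum n_k$. Each user is served by $r_0=(K-1)!\sum r_k$ vectors, divided equally among the $\binom{K-1}{t}$ labels containing that user.

**Step 2: pass to $\mathbb Q$.** We use the monomial device of Cadambe and Jafar [12]. For each $j$, fix a basis of $\operatorname{span}\{H_jv_i\}_i$. Let $\Gamma\subset\mathbb C$ be the finite set of all coordinates of the $H_jv_i$ in these bases.

Let $A_q$ be the $\mathbb Q$-span of the products of at most $q$ elements of $\Gamma$, and put $\alpha_q=\dim_{\mathbb Q}A_q$. Since $1\le\alpha_q\le(q+1)^{|\Gamma|}$, for any $\varepsilon>0$ there is a $q$ with $\alpha_{q+1}\le(1+\varepsilon)\alpha_q$.

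Replace each $v_i$ by its multiples by a $\mathbb Q$-basis of $A_q$. These inherit its label and the users it serves. Call the new vectors $v_i$ again. They have two properties:

- (A) At each antenna, their images span a $\mathbb Q$-space of dimension at most $n_1=n_0\alpha_{q+1}$.
- (B) At user $k$, the images of the $r_1=r_0\alpha_q$ serving vectors are $\mathbb Q$-independent modulo the images of the vectors whose labels omit $k$.

**Step 3: pass to polynomials.** Letting $z_{jl}$ act as $H_{jl}$ makes $R$ a vector space over the field $\mathbb Q(z)$. Let $\mathcal Y\subset R$ be the finite-dimensional $\mathbb Q$-span of all the $H_jv_i$.

There is a $\mathbb Q(z)$-linear map $\phi:R\to\mathbb Q(z)$ that is injective on $\mathcal Y$. To construct it, choose a basis $y_1,y_2,\dots$ of the $\mathbb Q(z)$-span of $\mathcal Y$, scaled so that all elements of $\mathcal Y$ have polynomial coordinates. Choose $E$ larger than the degree in $z_{11}$ of all these coordinates. Set $\phi(y_\nu)=z_{11}^{\nu E}$ and extend to $R$. Different coordinates then occupy disjoint ranges of powers of $z_{11}$, so they cannot cancel.

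After multiplying $\phi$ by a common denominator, the vectors $b_i=\phi(v_i)$, computed componentwise, lie in $\mathbb Q[z]^L$. They satisfy
$$\sum_l z_{jl}\,b_i^l(z)=\phi(H_jv_i).\tag{7}$$
So (A) and (B) hold for the polynomials (7). They also hold with complex coefficients, because the rank of a rational matrix is the same over $\mathbb Q$ and $\mathbb C$.

**Step 4: transmit.** Use the placement of [2]: split each file into equal parts indexed by the $t$-subsets of $[K]$, and store each part at the users in its index.

For each $v_i$ and each user $k$ that it serves, let $s_{ik}$ be a symbol of a unit-power Gaussian codeword. This codeword carries a separate piece of the part of $k$'s requested file indexed by $S_i\setminus\{k\}$. By Step 1, all the pieces can have equal size. Put $s_i=\sum_ks_{ik}$. During a block of $n_1$ slots, send
$$X(\tau)=\kappa\sqrt P\,\sum_i s_i\,b_i\big(h(\tau)\big).$$
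Polynomials in Gaussian variables have finite second moments, so a constant $\kappa>0$ meets the power constraint.

Up to scaling and noise, antenna $j$ receives the values at $n_1$ independent random points of a polynomial in a known space of dimension at most $n_1$. These values determine the polynomial almost surely. Indeed, while the subspace vanishing at the points so far is nonzero, the next point almost surely lowers its dimension.

User $k$ knows from its cache every $s_{ik'}$ with $k\in S_i$ and $k'\ne k$, and subtracts these terms. By (B), it can then linearly eliminate all terms with $k\notin S_i$ and isolate each of its $r_1$ symbols.

Each symbol is recovered with Gaussian noise of variance $\sigma^2/P$, where $\sigma$ is an almost surely finite function of the channel that does not depend on $P$. Coding over many blocks achieves the rate $\mathbb E\log(1+P/\sigma^2)$. By Fatou's lemma, this is at least $(1-o(1))\log P$. Therefore
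$$d^*\ge \frac{Kr_1}{n_1}\ge\frac{Kr_0}{(1+\varepsilon)n_0}.$$
Let $\varepsilon\to0$. ∎

## 4. A template from the exterior algebra

Counting with a generic subspace in an exterior algebra is familiar from extremal combinatorics; see Kalai [13]. Here we use it to build the channel operators.

### Proof of Theorem 3

Choose complex numbers $h_{jl}$ algebraically independent over $\mathbb Q$. Let $V=\mathbb C^{KG}$ have basis $e_j$ and dual basis $e_j^*$. The vectors $c_l=\sum_jh_{jl}e_j$ span an $L$-dimensional subspace $C$. Choose a complement $C'$. Let $c_1^*,\dots,c_L^*$ be the functionals that vanish on $C'$ and are dual to the $c_l$. Then
$$u_j=e_j^*-\sum_lh_{jl}c_l^*$$
vanishes on $C$.

On $\Lambda V$, write $c_l$ also for left exterior multiplication by $c_l$, and write $\iota_u$ for contraction with $u\in V^*$. Multiplications anticommute, contractions anticommute, and
$$\iota_uc_l+c_l\iota_u=u(c_l).$$
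Call $\Lambda^iC\wedge\Lambda C'$ *layer $i$*, and let $\Pi_i$ be the projection onto it. The operator $\mathcal N=\sum_lc_l\iota_{c_l^*}$ acts on layer $i$ as multiplication by $i$.

**The operators.** Fix $1\le s\le KG$ and put $R=\Lambda^sV$. Let $\rho$ act as $1$ on layers $0$ and $1$, and as $1/(1-i)$ on layer $i\ge2$. Define
$$H_{jl}=h_{jl}+\rho\,c_l\,\iota_{u_j}.$$
All the $c_l$ and $\iota_{u_j}$ anticommute with each other, so the products $c_l\iota_{u_j}$ commute. Each product raises the layer by one. Hence the operators $\rho c_l\iota_{u_j}$ also commute, and they are nilpotent. For nonzero $f\in\mathbb Q[z]$, the operator $f(H)$ is the nonzero scalar $f(h)$ plus a nilpotent operator, so it is invertible.

**The precoder.** For $w=(w^1,\dots,w^L)\in R^L$ and $u\in V^*$, define
$$\mathcal E_uw=\sum_mc_m\iota_uw^m,\qquad v^l(w)=\Pi_0w^l+\mathcal E_{c_l^*}w.$$
We claim that
$$H_jv(w)=\sum_lh_{jl}\Pi_0w^l+\mathcal E_{e_j^*}w.\tag{8}$$

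Let $u$ vanish on $C$. The anticommutation rules give
$$\sum_lc_l\iota_u\mathcal E_{c_l^*}w=\sum_{l,m}c_lc_m\iota_{c_l^*}\iota_uw^m=-\sum_mc_m\,\mathcal N\iota_uw^m=(1-\mathcal N)\mathcal E_uw.$$
Also, $\sum_lc_l\iota_u\Pi_0w^l=\Pi_1\mathcal E_uw$. The vector $\mathcal E_uw$ lies in layers $\ge1$, where $\rho$ is the inverse of $\Pi_1+1-\mathcal N$. Hence
$$\sum_l\rho\,c_l\iota_uv^l(w)=\mathcal E_uw.$$
Take $u=u_j$ and add
$$\sum_lh_{jl}v^l(w)=\sum_lh_{jl}\Pi_0w^l+\mathcal E_{e_j^*-u_j}w.$$
This proves (8).

**The precoder is invertible.** The map $w\mapsto v(w)$ preserves layers and is the identity on layer $0$. Suppose $w$ lies in layer $i\ge1$ and $v(w)=0$. Put $\eta=\sum_mc_mw^m$, which lies in layer $i+1$. Since $v^l(w)=w^l-\iota_{c_l^*}\eta$, we have $w^l=\iota_{c_l^*}\eta$. Then $\eta=\mathcal N\eta=(i+1)\eta$. So $\eta=0$, and hence $w=0$.

**The vectors.** For each $s$-subset $A\subseteq[KG]$ and each $l\in[L]$, let $w_{A,l}\in R^L$ have $\bigwedge_{j\in A}e_j$ in position $l$ and zeros elsewhere. Use the vectors $v(w_{A,l})$, each labelled by the set of users that own an antenna in $A$.

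These vectors form a basis of $R^L$. The map $\mathbf H_k:R^L\to R^G$ is onto, because $G\le L$ and any $G\times G$ minor of its matrix of commuting operators is invertible. So their images span $R^G$.

If $k$ is not in the label of $v(w_{A,l})$, then $\mathcal E_{e_j^*}w_{A,l}=0$ for all $j\in\mathcal G_k$. By (8), all interference therefore lies in layer $0$, that is, $J_k\subseteq(\Lambda^sC')^G$. Consequently
$$n_k\le\binom{KG}{s},\qquad r_k\ge G\left[\binom{KG}{s}-\binom{KG-L}{s}\right].\tag{9}$$

Take $s=t+1$. Every label has size at most $t+1$, so Lemma 5 gives $d^*\ge KG(1-p)$.

Finally, $p$ is the probability that a random $(t+1)$-subset of $[KG]$ misses a fixed $L$-subset. Thus
$$1-\lambda\le p\le\Big(1-\frac L{KG}\Big)^{t+1}\le e^{-\lambda}.\tag{10}$$
This completes the proof. ∎

For $G=1$, $L\ge2$, $t\ge1$ and $K>L+t$, the value $K(1-p)$ strictly exceeds both $L+t$ and (2). Indeed, with $y=(t+1)/K$,
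$$p=\frac{K-L-t}{K}\prod_{i=0}^{t-1}\frac{K-L-i}{K-1-i}<1-\frac{L+t}K,\qquad p\le(1-y)^L<\frac{1-y}{1+(L-1)y}.$$
For $G>1$, one-shot schemes can still be better for some parameters, for example when $L=G$.

### Proof of Corollary 4

(a) The upper bound is Theorem 2 with $a=L$. The ratio of the lower bound to the upper bound is $1-p(\lambda-1+p)/\lambda$. By (10) and the inequality $(1-e^{-\lambda})/\lambda\ge e^{-\lambda/2}$,
$$\frac{p(\lambda-1+p)}{\lambda}\le e^{-\lambda}\Big(1-\frac{1-e^{-\lambda}}\lambda\Big)\le e^{-\lambda}(1-e^{-\lambda/2})\le\max_{0\le y\le1}y^2(1-y)=\frac4{27}.$$

(b) Use Theorem 2 with $a=0$ and $a=K$, and Theorem 3 with $1-e^{-\lambda}\ge(1-1/e)\min(1,\lambda)$. As $K\to\infty$, we have $KG(1-e^{-\lambda})\to L(t+1)$.

(c) Fix $\zeta\in(0,1)$ with $1-(1-\zeta)^G<\gamma$, and use the construction above with $s=\lfloor\zeta KG\rfloor$. A random $s$-subset meets the antennas of a given user with probability tending to $1-(1-\zeta)^G$. For two different users, these events are asymptotically independent. By Chebyshev's inequality, only an $o(1)$ fraction of the labels have size greater than $t+1$.

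Delete those vectors. Each deletion lowers $r_k$ by at most one. By (9) and Lemma 5,
$$\liminf\frac{d^*}{KG}\ge1-(1-\zeta)^L.$$
Let $\zeta$ increase to $1-(1-\gamma)^{1/G}$. The upper bound is the limit of Theorem 2 with $a=L/G$. The ratio is bounded as in (a), because $1-a\gamma\le(1-\gamma)^a\le e^{-a\gamma}$. ∎

## 5. Two antennas: proof of Theorem 1

Let $L=2$ and $G=1$. Put
$$b=K-t-1,\qquad \theta_0=\frac1{K-1}\binom b2.$$
Theorem 2 with $a=2$ reads
$$d^*\le\frac{K(t+1)}{t+1+\theta_0}=\frac{2(t+1)K(K-1)}{K(K-1)+t(t+1)}.\tag{11}$$
We must show that this value is achievable. If $b\le1$, it equals $K$, and Theorem 3 applies with $p=0$. So assume $2\le b\le K-1$.

The idea is as follows. The channel direction of user $k$ is a point $x_k\in\mathbb P^1$. If $b$ of these points coincided, one beam could be nulled at all $b$ users and serve the other $t+1$. We let the $x_k$ move along an algebraic curve on which such coincidences are frequent. Each coincidence will give one multicast stream, and the interference at user $k$ will have dimension at most $\deg x_k$. To find the curve, we bound how much a polynomial can vanish at these coincidences and then apply a duality theorem.

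### 5.1 Vanishing along diagonals

For $B\subseteq[K]$, let $\Delta_B\subseteq(\mathbb P^1)^K$ be the locus where the coordinates indexed by $B$ are all equal. The next lemma is a polynomial form of an inequality of Keel and McKernan [14, Lemma 4.8]. We give a direct proof.

**Lemma 6.** Let $f\in\mathbb C[x_1,\dots,x_K]$ be nonzero, of degree at most $q$ in each variable. Then some $\Delta_B$ with $|B|=b$ has $\operatorname{ord}_{\Delta_B}f\le\theta_0q$.

*Proof.* Put $\mu_k=\min_{|B|=k}\operatorname{ord}_{\Delta_B}f$, so that $\mu_1=0$. Fix $1\le k\le K-2$ and a set $B$ attaining $\mu=\mu_k$. Let $x'$ denote the variables outside $B$. Substituting $x_i=y+\epsilon a_i$ for $i\in B$ gives
$$f=\epsilon^\mu f_0(y,a,x')+O(\epsilon^{\mu+1}),$$
where $f_0\ne0$ is homogeneous of degree $\mu$ in $a$. We bound $\deg_yf_0$ from both sides.

For the upper bound, consider the polynomial
$$\Big(\prod_{i\in B}x_i^q\Big)f\big((1/x_i)_{i\in B},x'\big).$$
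Make the same substitution, and use $1/(y+\epsilon a_i)=1/y-\epsilon a_i/y^2+O(\epsilon^2)$. The coefficient of $\epsilon^\mu$ is
$$(-1)^\mu y^{kq-2\mu}f_0(1/y,a,x').$$
This must be a polynomial, so $\deg_yf_0\le kq-2\mu$.

For the lower bound, take $j\notin B$. Expand $f$ in the differences $x_i-y$ for $i\in B\cup\{j\}$. Every term has total degree at least $\mu_{k+1}$ in these differences. So $f_0$ is divisible by $(x_j-y)^{\max(0,\mu_{k+1}-\mu)}$. This holds for all $K-k$ choices of $j$, and therefore $\deg_yf_0\ge(K-k)(\mu_{k+1}-\mu)$.

Combining the two bounds gives
$$(K-k)\mu_{k+1}\le(K-k-2)\mu_k+kq.$$
Now $K-k-2\ge0$ and
$$(K-k-2)\binom k2+k(K-1)=(K-k)\binom{k+1}2.$$
Induction gives $\mu_k\le q\binom k2/(K-1)$ for all $k\le K-1$. Take $k=b$. ∎

### 5.2 A curve with many coincidences

Recall that a divisor class is *pseudo-effective* if it lies in the closure of the cone of effective classes, and *big* if it lies in the interior. We use the following standard facts [15]. A big class plus a pseudo-effective class is big. The pullback of an ample class by a birational morphism is big. A big $\mathbb Q$-divisor has a positive multiple that is linearly equivalent to an effective divisor.

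We also use the following theorem.

**Theorem (Boucksom, Demailly, Păun and Peternell [16, Theorems 0.2 and 2.2]).** Let $\mathcal X$ be a smooth complex projective variety. If a $\mathbb Q$-divisor $D$ on $\mathcal X$ is not pseudo-effective, then there is a family of curves covering $\mathcal X$ whose general member $\mathcal T$ is irreducible and satisfies $D\cdot\mathcal T<0$.

From now on, $B$ ranges over the $b$-subsets of $[K]$, and $\mathcal I_B$ is the ideal sheaf of $\Delta_B$.

Let $x_1,\dots,x_K$ be distinct rational functions on a smooth irreducible projective curve $\mathcal T$. For $\xi\in\mathcal T$, let $\ell_B(\xi)$ be the order at $\xi$ of the pullback of $\mathcal I_B$. When all the $x_k(\xi)$ are finite,
$$\ell_B(\xi)=\min_{j\ne k\in B}\operatorname{ord}_\xi(x_j-x_k).$$
Let $\ell(\xi)\ge\ell'(\xi)$ be the two largest entries of the list $(\ell_B(\xi))_B$. Define the *coincidence number*
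$$m=\sum_{\xi\in\mathcal T}\big(\ell(\xi)-\ell'(\xi)\big).$$

**Lemma 7.** For every rational $\theta>\theta_0$, there are a curve $\mathcal T$ and functions $x_1,\dots,x_K$ on it, algebraically independent over $\mathbb Q$, such that $\sum_k\deg x_k<\theta m$.

*Proof.* By resolution of singularities, there is a birational morphism $\pi:\mathcal X\to(\mathbb P^1)^K$, with $\mathcal X$ smooth and projective, such that
$$\mathcal I_B\,\mathcal O_{\mathcal X}=\mathcal O(-E_B),\qquad(\mathcal I_B+\mathcal I_{B'})\,\mathcal O_{\mathcal X}=\mathcal O(-E_{BB'})$$
for effective divisors $E_B$ and $E_{BB'}$. Put
$$\mathsf A=\pi^*\mathcal O(1,\dots,1),\qquad\Theta=\sum_BE_B-2\sum_{\{B,B'\}}E_{BB'},$$
where the second sum is over unordered pairs of distinct sets.

We claim that $\mathsf A-\theta\Theta$ is not pseudo-effective. Suppose it is, and take a rational $\theta'\in(\theta_0,\theta)$. Then
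$$\mathsf A-\theta'\Theta=\Big(1-\frac{\theta'}\theta\Big)\mathsf A+\frac{\theta'}\theta(\mathsf A-\theta\Theta)$$
is big. So for some integer $q>0$ there is a nonzero rational section $f$ of $\mathcal O(q,\dots,q)$ with
$$\operatorname{div}(\pi^*f)\ge q\theta'\Theta.$$

Let $\Sigma=\bigcup_{B\ne B'}(\Delta_B\cap\Delta_{B'})$. This set has codimension at least two and contains no $\Delta_B$. The divisors $E_{BB'}$ lie over $\Sigma$. Thus $f$ has no poles outside $\Sigma$, and hence none at all. It is therefore a polynomial of degree at most $q$ in each variable.

Over the complement of $\Sigma$, we have $\operatorname{div}(\pi^*f)\ge q\theta'E_B$. The map $\pi$ factors through the blow-up of the smooth subvariety $\Delta_B$, whose exceptional divisor computes $\operatorname{ord}_{\Delta_B}$. So $\operatorname{ord}_{\Delta_B}f\ge q\theta'>q\theta_0$ for every $B$. This contradicts Lemma 6 and proves the claim.

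The theorem above now gives a covering family of curves on which $\mathsf A-\theta\Theta$ has negative degree. There are only countably many hypersurfaces in $(\mathbb P^1)^K$ defined over $\mathbb Q$. Choose an irreducible member of the family whose image lies in none of them, and let $\mathcal T$ be its normalization. The coordinate functions $x_k$ on $\mathcal T$ are then algebraically independent over $\mathbb Q$. Moreover, $\mathsf A\cdot\mathcal T=\sum_k\deg x_k$, and
$$\Theta\cdot\mathcal T=\sum_\xi\Big(\sum_B\ell_B(\xi)-2\sum_{\{B,B'\}}\min\{\ell_B(\xi),\ell_{B'}(\xi)\}\Big).$$

At each $\xi$, let $B_0$ attain the maximum, and keep only the pairs containing $B_0$. This bounds the summand by $\ell_{B_0}-\sum_{B\ne B_0}\ell_B$, which is at most $\ell-\ell'$. Hence
$$\sum_k\deg x_k<\theta\,\Theta\cdot\mathcal T\le\theta m.\qquad∎$$

### 5.3 The template

Take the curve from Lemma 7, and let $g$ be its genus. Call $\xi$ *special* if $\ell(\xi)>\ell'(\xi)$. There are finitely many special points. Applying one Möbius transformation with rational coefficients to all the $x_k$, we may assume they are all finite at the special points.

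Choose a divisor $D_0$ of degree $g-1$ that is not linearly equivalent to an effective divisor, with support disjoint from the special points. A general divisor class of that degree has such a representative. By Riemann–Roch, $h^0(D_0)=h^1(D_0)=0$. Writing $\mathcal L(D)$ for the Riemann–Roch space of $D$, we get
$$\dim\mathcal L(D_0+D)=\deg D\quad\text{for every effective divisor }D.$$
In particular, at a special point $\xi$, every principal part of order at most $\nu$ belongs to exactly one function in $\mathcal L(D_0+\nu\xi)$.

**The operators.** Let $R=\mathbb C(\mathcal T)$. Choose constants $\kappa_1,\dots,\kappa_K\in\mathbb C$ algebraically independent over the countable field $\mathbb Q(x_1,\dots,x_K)$. Let $H_{k1}$ and $H_{k2}$ be multiplication by $\kappa_k$ and $\kappa_kx_k$. These $2K$ elements of the field $R$ are algebraically independent over $\mathbb Q$, as a template requires.

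**The vectors.** For each special point $\xi$, let $B$ be the unique set with $\ell_B(\xi)=\ell(\xi)$, and fix $j\in B$. For each integer $\nu$ with $\ell'(\xi)<\nu\le\ell(\xi)$, choose $v^1,v^2\in\mathcal L(D_0+\nu\xi)$ such that

- $v^2$ has a pole of order exactly $\nu$ at $\xi$, and
- $v^1+x_jv^2$ is regular at $\xi$.

Give the vector $(v^1,v^2)$ the label $[K]\setminus B$, which has size $t+1$. There are $m$ such vectors in total.

**What user $k$ sees.** Up to the constant $\kappa_k$, the image of this vector is
$$v^1+x_kv^2=(v^1+x_jv^2)+(x_k-x_j)v^2.\tag{12}$$
Let $(x_k)_\infty$ be the polar divisor of $x_k$, and put $I_k=\mathcal L(D_0+(x_k)_\infty)$. This space has dimension $\deg x_k$, and its elements are regular at all special points.

Suppose $k\in B$. Then $x_k-x_j$ vanishes at $\xi$ to order at least $\ell(\xi)\ge\nu$. So (12) is regular at $\xi$ and lies in $I_k$. Thus $J_k\subseteq I_k$.

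Suppose $k\notin B$, and put $\delta=\operatorname{ord}_\xi(x_k-x_j)$. Form $B'$ from $B$ by replacing an element other than $j$ with $k$. Then
$$\ell'(\xi)\ge\ell_{B'}(\xi)\ge\min(\ell(\xi),\delta),$$
so $\delta\le\ell'(\xi)<\nu$. Hence (12) has a pole of order exactly $\nu-\delta\ge1$ at $\xi$, and it is regular at every other special point. For fixed $\xi$, these pole orders differ for different $\nu$.

It follows that the images of all the vectors whose labels contain $k$ are linearly independent modulo $I_k$. If there are $m_k$ such vectors, then
$$r_k=m_k,\qquad n_k\le m_k+\deg x_k,\qquad\sum_km_k=(t+1)m.$$
Lemmas 5 and 7 give
$$d^*\ge\frac{K(t+1)m}{(t+1)m+\sum_k\deg x_k}>\frac{K(t+1)}{t+1+\theta}.$$
Letting $\theta\downarrow\theta_0$ matches (11).

For noninteger $t$, splitting the files and caches between the two neighbouring integer values achieves the linear interpolation of $T^*$. This matches (6). ∎

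## 6. What remains open

The exact value of $d^*$ for $L\ge3$ remains open in general, within the factors in Corollary 4. Theorem 1 shows that the lower bound of Theorem 3 is not always tight. I do not know whether Theorem 2 is always tight when $G=1$.

The converse assumes uncoded placement. The schemes are asymptotic: they use long blocks over a varying channel and exact channel knowledge. The curve in Lemma 7 comes from an existence argument, and an explicit construction would be needed to estimate the block length in Theorem 1.
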